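\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Vector fields and moduli of Fano 3-folds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Brown and Fatighenti's theorem on the moduli and
vector fields of quasismooth Fano 3-folds. One argument covers complete
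intersections in weighted projective spaces and in all weighted Grassmannians,
and the only vanishing theorem it uses is that of Akizuki, Kodaira and Nakano.
\end{abstract}
\maketitle

\section{Introduction}

In this paper we reprove the main theorem of Brown and Fatighenti
\cite[Theorem~1]{BF}, which ties the number of moduli of a Fano 3-fold to its
Hodge numbers and rules out vector fields in low codimension.
(Our references to \cite{BF} are to the arXiv version of July 2017.)

By a \emph{Fano 3-fold} we mean a complex projective 3-fold $X$ with $-K_X$
ample and at worst terminal cyclic quotient singularities. Its \emph{genus} is
$g_X=h^0(X,-K_X)-2$.

A \emph{K3 elephant} is an irreducible member $E\in|{-}K_X|$ with canonical
singularities. Let $\cT$ be the cokernel of $T_X|_E\to\cO_E(E)$, formed in the
orbifold charts of $X$, and put $\tau_E=h^0(\cT)$. The sheaf $\cT$ is supported
at the finitely many points where $E$ is not quasismooth, so $\tau_E=0$ for a
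quasismooth elephant.

\begin{thm}\label{th!main}
Let $X$ be a Fano 3-fold.
\begin{enumerate}
\item\label{main1}
If $E\subset X$ is a K3 elephant and $\alpha_E=h^{1,1}(E)+\tau_E-(g_X+1)$, then
\begin{equation}\label{eq!moduli}
h^1(X,T_X)-h^0(X,T_X)=\alpha_E+h^{2,1}(X)-h^{2,2}(X).
\end{equation}
\item\label{main2}
If $X$ is a complete intersection of index~$1$ in a weighted projective space,
in a weighted Grassmannian $w\Gr(k,n)$, or in a weighted cone over $w\Gr(k,n)$,
then $h^0(X,T_X)=0$.
\end{enumerate}
\end{thm}

Part~\eqref{main2} contains the case $w\Gr(2,5)$ of \cite{BF}.
The statement also corrects the printed one in three places.
The term $-g_X+1$ there should read $-(g_X+1)$.
The proof there treats $\cT$ as zero, and $\tau_E$ must be added if all
canonical elephants are allowed.
Finally, index~1 is assumed in \cite[\S3.2]{BF} but not repeated in
\cite[Theorem~1]{BF}.
The examples in \S\ref{s!examples} show that each correction is necessary.

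We compare the two proofs in \S\ref{s!overview}, and then prove
part~\eqref{main1} in \S\ref{s!elephant} and part~\eqref{main2} in
\S\ref{s!fields}. Appendix~\ref{s!basket}, which is not used in the proof,
evaluates $\alpha_E$ from the singularities of $X$ and shows that
\eqref{eq!moduli} then holds even without an elephant.

\section{Preliminaries}

\subsection{Quasismooth varieties and their cones}

Let $Y\subset\PP(a_0,\dots,a_N)$ be quasismooth, so that its punctured affine
cone $U_Y$ is smooth. We regard $Y$ as the orbifold $U_Y/\C^*$, and do not
assume that it is well formed. A sheaf $F$ on $Y$ is then a $\C^*$-equivariant
sheaf on $U_Y$, and the part of degree~$t$ of its cohomology is
\[
H^q(U_Y,F)_t=H^q(Y,F(t)).
\]
Taking local invariants is exact, and gives a sheaf on the underlying variety
with the same cohomology. For $\Omega^p_Y$ this is the sheaf of reflexive
$p$-forms. With these sheaves, the Hodge decomposition and the usual symmetries
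of the Hodge numbers hold on any projective variety with quotient singularities
\cite[\S1]{St}.

\begin{thm}[Akizuki--Kodaira--Nakano vanishing]\label{th!AKN}
If $Y$ is quasismooth, then
\[
H^q(Y,\Omega^p_Y(t))=0\quad\text{whenever}\quad t\,(p+q-\dim Y)>0.
\]
\end{thm}

The usual proof \cite{AN} applies to orbifolds. Divide out any common factor of
the weights, and take the weighted Fubini--Study curvature of $\cO_Y(1)$ as
K\"ahler form. The identity
$\Delta_{\bar\partial}=\Delta_{\partial}+t(p+q-\dim Y)$ on $\cO_Y(t)$-valued
$(p,q)$-forms is local, so it holds on $Y$. It excludes nonzero harmonic forms
in the stated range, and harmonic forms compute the cohomology by
Baily~\cite{Ba}.

Contraction with the Euler vector field gives a short exact sequence
$0\to\Omega^p_Y\to\Omega^p_{U_Y}\to\Omega^{p-1}_Y\to0$, and hence
\begin{equation}\label{eq!euler}
\cdots\xrightarrow{\,h\,} H^q(Y,\Omega^p_Y(t))\to H^q(U_Y,\Omega^p_{U_Y})_t
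\to H^q(Y,\Omega^{p-1}_Y(t))\xrightarrow{\,h\,}\cdots.
\end{equation}
Up to a nonzero constant, the connecting maps are cup product with
$h=c_1(\cO_Y(1))$.

We use resolutions in the standard way: if $0\to F_s\to\dots\to F_0\to F\to0$
is exact, then
\begin{equation}\label{eq!chase}
H^{q+i}(F_i)_t=0\ \text{ for all } i
\quad\Longrightarrow\quad H^q(F)_t=0.
\end{equation}

\subsection{The anticanonical cone}\label{s!anti}

Let $X$ be a Fano 3-fold, and set
\[
R=\bigoplus_{t\ge0}H^0(X,-tK_X),\qquad U=\Spec R\setminus\{0\}.
\]
Over a neighbourhood of a point $\frac1r(1,a,-a)$, the cone $U$ is a free
quotient of an open subset of $\C^3\times\C^*$ by $\mu_r$.
So $X$ is quasismooth with $\cO_X(1)=\cO_X(-K_X)$, and
\[
T_X\cong\Omega^2_X(1),\qquad \cO_X(t)\cong\Omega^3_X(t+1).
\]
By Theorem~\ref{th!AKN}, $H^q(X,T_X)=0$ for $q\ge2$, and $H^q(X,\cO_X(t))=0$ if
either $q>0$ and $t\ge0$, or $q<3$ and $t<0$.
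In particular $h^{2,0}(X)=h^{2,3}(X)=0$, and
\begin{equation}\label{eq!chi}
\begin{aligned}
\chi(T_X)&=h^0(T_X)-h^1(T_X), &\qquad \chi(\cO_X)&=1,\\
\chi(\Omega^2_X)&=h^{2,2}(X)-h^{2,1}(X), & \chi(\cO_X(1))&=g_X+2.
\end{aligned}
\end{equation}
On the cone we have
\begin{equation}\label{eq!depth}
H^0(U,\cO_U)=R,\qquad H^1(U,\cO_U)=H^2(U,\cO_U)=0,
\end{equation}
which says that $\depth R=4$.

\subsection{Complete intersections in weighted Grassmannians}\label{s!grass}

Fix $0<k<n$ and let $m=k(n-k)$. Let $B$ be the homogeneous coordinate ring of
$\Gr(k,n)$, generated by Pl\"ucker coordinates $x_I$ for the $k$-element
subsets $I\subset\{1,\dots,n\}$, and let $W=\Spec B\setminus\{0\}$.
Each chart $(x_I\ne0)\subset W$ is a copy of $\C^*\times\C^m$, with coordinates
\[
x_I\quad\text{and}\quad z_{ij}=x_{(I\setminus\{i\})\cup\{j\}}/x_I
\qquad(i\in I,\ j\notin I).
\]
The diagonal torus defines a $\Z^n$-grading, in which $x_I$ has multidegree
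$e_I=\sum_{i\in I}e_i$ and $z_{ij}$ has multidegree $e_j-e_i$.

Choose rational numbers $w_1,\dots,w_n$ such that every
$\deg x_I=\sum_{i\in I}w_i$ is a positive integer.
The quotient $G=W/\C^*$ for this grading is the \emph{weighted Grassmannian}
$w\Gr(k,n)$; see \cite{CR}. It is quasismooth of dimension~$m$.
The case $k=1$ is weighted projective space.

As in \cite[\S3.2]{BF}, a Fano 3-fold $X$ is a \emph{complete intersection of
index~$1$ in a weighted cone over $G$} if its anticanonical ring is
\begin{equation}\label{eq!ci}
R=B[y_1,\dots,y_l]/(f_1,\dots,f_c)
\end{equation}
and $X$ misses the vertex, where all the $x_I$ vanish.
Here the $y_i$ are variables of positive degree, and the $f_j$ are a regular
sequence of forms of positive degree.
Taking $l=0$ gives the complete intersections in $G$ itself, so \eqref{eq!ci}
covers every case of Theorem~\ref{th!main}\eqref{main2}.

\subsection{An overview of the proof}\label{s!overview}

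For part~\eqref{main1} we keep the two sheaf sequences of
\cite[Lemma~5]{BF}, but only take their Euler characteristics.
This also makes it easy to carry the extra term $\cT$.

The main simplification is in part~\eqref{main2}.
Brown and Fatighenti settle weighted projective space by quoting Flenner's
vanishing theorem \cite[Satz~8.11]{Fl}. They treat ordinary Grassmannians by
Bott-type vanishing, taken from Peternell and Wi\'sniewski
\cite[Lemma~0.1]{PW}, and then transfer that vanishing to $w\Gr(2,5)$ by
comparing two $\C^*$-actions. Liu's related results \cite{Liu} on unweighted
complete intersections also rest on Bott-type calculations.

None of these three steps is needed. A vector field on $X$ gives a 2-form of
degree~1 on $U$, and each step along a resolution lowers the degree by at
least~1. So almost every group that arises has negative degree, and vanishes by
Theorem~\ref{th!AKN}, which part~\eqref{main1} uses anyway. The few groups left
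over are controlled by the Betti numbers $b_1,b_2,b_3$ of $G$ and by its
coordinate charts.

From \cite[\S3.2]{BF} we retain the plan of combining a resolution of $\cO_X$
with the exterior square of the conormal sequence. Arguments of this kind on a
punctured cone are classical for complete intersection singularities
\cite{Gre}, and Hodge theory is related to the cone in \cite{DFF}.
The use of Nakano vanishing to pass twisted forms to ample divisors is also
standard; compare \cite{PW}.

\section{Moduli and vector fields}

\subsection{Counting moduli with an elephant}\label{s!elephant}

\begin{proof}[Proof of Theorem~\ref{th!main}\eqref{main1}]
Since $T_X(-E)\cong\Omega^2_X$, there are exact sequences
\[
0\to\Omega^2_X\to T_X\to T_X|_E\to0,\qquad
0\to T_E\to T_X|_E\to\cO_E(E)\to\cT\to0.
\]
Therefore
\[
\chi(T_X)=\chi(\Omega^2_X)+\chi(T_E)+\chi(\cO_E(E))-\tau_E.
\]
On the underlying normal surface, the kernel $T_E$ is reflexive, so it is
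isomorphic to the sheaf of reflexive 1-forms because $K_E\sim0$.
From $H^1(\cO_X)=H^2(\cO_X(-1))=0$ we get $H^1(\cO_E)=0$, and so
$h^{1,0}(E)=h^{1,2}(E)=0$. Thus $\chi(T_E)=-h^{1,1}(E)$.
Also $\chi(\cO_E(E))=\chi(\cO_X(1))-\chi(\cO_X)=g_X+1$.
Substituting these values and \eqref{eq!chi} gives \eqref{eq!moduli}.
\end{proof}

\subsection{Vector fields on complete intersections}\label{s!fields}

We need one lemma about the ambient cone $W$ of \S\ref{s!grass}.

\begin{lemma}\label{lem!W}
Let $p\in\{1,2\}$ and $p+q<m$. Then $H^q(W,\Omega^p_W)_t=0$ in each of the cases
\[
\textup{(a)}\ \ t<0;\qquad
\textup{(b)}\ \ q=1\text{ and }t=0;\qquad
\textup{(c)}\ \ q=0\text{ and }t<p.
\]
\end{lemma}

\begin{proof}
(a) In \eqref{eq!euler} for $Y=G$, both neighbouring groups vanish by
Theorem~\ref{th!AKN}.

(b) The Schubert cells decompose $G$ into quotients of affine spaces by finite
cyclic groups, so $G$ has the same Betti numbers as $\Gr(k,n)$; this
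observation is in \cite[\S2]{AM}. Hence $H^{0,1}(G)=H^{2,1}(G)=0$ and
$H^{1,1}(G)=\C h$. By \eqref{eq!euler}, our group is the cokernel of
$h\colon H^{0,0}\to H^{1,1}$ when $p=1$, and the kernel of
$h\colon H^{1,1}\to H^{2,2}$ when $p=2$. Both are zero, since $h^2\ne0$.

(c) Let $\omega$ be a nonzero $p$-form on $W$ of multidegree $u\in\Z^n$; we
show that $\deg\omega\ge p$. In each chart,
\[
\omega=x_I^s\cdot
\bigl(\text{a polynomial in the $z_{ij}$, the $dz_{ij}$ and $dx_I/x_I$}\bigr),
\]
where the integer $s=(u_1+\dots+u_n)/k$ is independent of $I$.
In a chart with $\deg x_I$ least, every $\deg z_{ij}\ge0$, and so
$\deg\omega\ge s\deg x_I$. It is therefore enough to prove that $s\ge p$, and
we may suppose that $s\le1$.

The displayed expression gives $u_i\le s$ for $i\in I$ and $u_j\ge0$ for
$j\notin I$. Varying $I$, we get $0\le u_i\le s$ for all~$i$.
So $s\in\{0,1\}$ and $u=se_I$ for some $I$. In that chart no $z_{ij}$ or
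$dz_{ij}$ can occur, because it would make $u_j>0$.
Thus $p=1$ and $\omega$ is a constant multiple of $x_I^{s-1}dx_I$.
Since $dx_I/x_I$ has a pole on $W$, we must have $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th!main}\eqref{main2}]
Write $R$ as in \eqref{eq!ci}. Since $X$ misses the vertex, $R$ is a finite
$B$-module, and $U\subset W\times\C^l$ has a finite projection
$\pi\colon U\to W$. We claim that
\begin{equation}\label{eq!claim}
H^q(U,\pi^*\Omega^p_W)_t=0\qquad\text{for } p+q\le2 \text{ and } t<p.
\end{equation}
For $p=0$ this follows from \eqref{eq!depth}, so let $p\in\{1,2\}$.

Let $L_\bullet$ be the minimal graded free resolution of $R$ over $B$; when
$l=0$ it is just the Koszul complex of the $f_j$. For any $l$, that Koszul
complex is a bounded resolution by free $B$-modules, so $L_\bullet$ is finite.
By the Auslander--Buchsbaum formula its length is $\depth B-\depth R\le m-3$,
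and by minimality $L_i$ is generated in degrees $\ge i$.
Tensoring with $\Omega^p_W$ gives a resolution of $\pi_*\pi^*\Omega^p_W$ on~$W$.
So by \eqref{eq!chase} it suffices that
\[
H^{q+i}(W,\Omega^p_W)_{t-e}=0\qquad\text{for } 0\le i\le m-3\text{ and } e\ge i.
\]
Here $p+q+i<m$, so Lemma~\ref{lem!W} is available, and case (a) applies if
$t<e$. Otherwise $i\le e\le t\le p-1$, and so $q+i\le(2-p)+(p-1)=1$.
If $q+i=0$, case (c) applies. If $q+i=1$, then $i=p-1$, so $t=e$ and case (b)
applies. This proves \eqref{eq!claim}.

Now consider the conormal sequence $0\to N\to F\to\Omega^1_U\to0$ of the smooth
subvariety $U\subset W\times\C^l$, in which
\[
N=\bigoplus_j\cO_U\,df_j,\qquad
F=\pi^*\Omega^1_W\oplus\bigoplus_i\cO_U\,dy_i.
\]
Its exterior square is the exact sequence
\[
0\to\Sym^2N\to N\otimes F\to\Lambda^2F\to\Omega^2_U\to0.
\]
Every $df_j$ and $dy_i$ has degree at least~1. So the term
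$\Sym^qN\otimes\Lambda^{2-q}F$ is a direct sum of sheaves
$\pi^*\Omega^p_W(-e)$ with $p\le2-q$ and $e\ge2-p$.
As $1-e<p$, its $q$th cohomology vanishes in degree~1 by \eqref{eq!claim}.
Applying \eqref{eq!euler} to $X$, and then \eqref{eq!chase}, we conclude that
\[
H^0(X,T_X)=H^0(X,\Omega^2_X(1))\subset H^0(U,\Omega^2_U)_1=0.\qedhere
\]
\end{proof}

\begin{remark}
The vanishing \eqref{eq!claim} also gives $H^1(U,F)_0=H^2(U,N)_0=0$, and hence
$H^1(U,\Omega^1_U)_0=0$. By \eqref{eq!euler}, every $X$ in part~\eqref{main2}
therefore has $h^{1,1}(X)=h^{2,2}(X)=1$; compare \cite[Theorem~2]{BF}.
\end{remark}

\section{Explicit examples}\label{s!examples}

These examples account for the corrections made in Theorem~\ref{th!main}.

\begin{example}
A smooth quartic $X_4\subset\PP^4$ has $g_X=3$, $h^{2,1}=30$, $h^{2,2}=1$,
$h^0(T_X)=0$ and $h^1(T_X)=70-25=45$. So \eqref{eq!moduli} forces $\alpha_E=16$.
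For a smooth hyperplane section $E$ this is $20-(g_X+1)$, whereas
$20-g_X+1=18$. A general tangent hyperplane section is also a K3 elephant.
It has one node, so $h^{1,1}(E)=19$, and the term $\tau_E=1$ restores the
value~16.
\end{example}

\begin{example}
A general $X_{6,6}\subset\PP(1,2,2,2,3,3)$ has $g_X=-1$ and a quasismooth
elephant with nine points $\frac12(1,1)$, so $\alpha_E=h^{1,1}(E)=11$.
Theorem~\ref{th!main} gives $h^1(T_X)=h^{2,1}(X)+10$. This matches the values
$34$ and $24$ found by computer in \cite[\S4.1.3]{BF}.
\end{example}

\begin{example}
Part~\eqref{main2} fails in higher index. The quadric in $\PP^4$ has
$h^0(T_X)=10$, and the smooth section of $\Gr(2,5)$ by three hyperplanes has
$h^0(T_X)=3$.
\end{example}

\appendix
\section{The moduli formula without an elephant}\label{s!basket}

Brown and Fatighenti also write $\alpha_E$ in terms of a basket
\cite[Remark~1]{BF}, and they notice that this gives the right answer for one
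family with no elephant \cite[\S4.1.3]{BF}. We show that it always does.
For smooth $X$ this is a familiar consequence of Riemann--Roch, and we handle
the singular points in the manner of Reid \cite[\S8]{Re}.

\begin{thm*}[\cite{Ka}]
Let $V$ be an orbifold vector bundle on a compact complex orbifold $X$ whose
orbifold locus consists of finitely many points $P$, with cyclic groups
$\mu_{r_P}$. Then
\[
\chi(V)=\int_X\ch(V)\td(X)+\sum_P\frac1{r_P}\sum_{1\ne\gamma\in\mu_{r_P}}
\frac{\tr(\gamma\mid V_P)}{\det(1-\gamma\mid T^*_PX)}.
\]
\end{thm*}

\begin{thm}
Let $X$ be a Fano 3-fold whose singular points have indices $r_P$.
Then \eqref{eq!moduli} holds with $\alpha_E$ replaced by
\[
\alpha_X=20-\sum_P(r_P-1)-(g_X+1).
\]
In particular, $\alpha_E=\alpha_X$ for every K3 elephant $E\subset X$.
\end{thm}

\begin{proof}
Let $V$ be the virtual bundle $T_X-\Omega^2_X-\cO_X(1)+21\,\cO_X$.
By \eqref{eq!chi}, the assertion is that $\chi(V)=\sum(r_P-1)$.
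For $T_X$, $\Omega^2_X$, $\cO_X(1)$ and $\cO_X$, the top degree parts of
$24\ch\cdot\td$ are respectively
\[
12c_1^3-19c_1c_2+12c_3,\qquad -c_1c_2+12c_3,\qquad
12c_1^3+3c_1c_2,\qquad c_1c_2.
\]
So the integral vanishes for $V$.

At a point $\frac1r(1,a,-a)$, with $a$ prime to $r$, let $\gamma$ act on the
tangent space with eigenvalues $\zeta,\zeta^a,\zeta^{-a}$, and put
$\sigma=\zeta^a+\zeta^{-a}$. The corresponding summand is
\[
\frac{(\zeta+\sigma)(1-\zeta^{-1})-\zeta+21}{(1-\zeta^{-1})(2-\sigma)}
=\frac1{2-\sigma}\Bigl(\sigma+\frac{20}{1-\zeta^{-1}}\Bigr).
\]
Its average with the summand for $\gamma^{-1}$ is
$(\sigma+10)/(2-\sigma)=12/(2-\sigma)-1$.
The standard sum $\sum_{\zeta\ne1}1/(2-\sigma)=(r^2-1)/12$ now shows that the
point contributes $\frac1r\bigl((r^2-1)-(r-1)\bigr)=r-1$.
\end{proof}

For example, $X_{12,14}\subset\PP(2,3,4,5,6,7)$ has $g_X=-2$, with seven points
of index~2, two of index~3 and one of index~5. So $\alpha_X=20-15+1=6$, which
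is the value observed in \cite[\S4.1.3]{BF}.

\end{document}
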